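\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A $q$-microscope of arbitrary resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11A07, 11B65, 11B68, 33D15}
\keywords{$1/\pi$; Ramanujan; $q$-supercongruence; cyclotomic polynomial; creative microscoping; interpolation.}

\begin{abstract}
Guo and Zudilin evaluated two truncations of a $q$-analogue of Ramanujan's series for $2\sqrt3/\pi$ modulo $[n]\Phi_n(q)^2$. We evaluate both modulo $[n]\Phi_n(q)^3$, prove that every cyclotomic factor of the original modulus occurs with its exact multiplicity, and give an identity which continues the congruences to all powers of $\Phi_n(q)$. For truncations after any number of half-periods we find the first correction in closed form, and show that all higher corrections, suitably normalised, are polynomials in that number. The limit $q\to1$ yields Dwork-type supercongruences modulo $p^{4r}$ and, in particular, the refinement with $B_{p-2}(\frac13)$ conjectured by Z.-W.~Sun.
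\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

One of Ramanujan's formulae for $1/\pi$ in \cite{Ra14} is
\begin{equation}
\sum_{k=0}^\infty(8k+1)A_k=\frac{2\sqrt3}{\pi},
\qquad\text{where}\quad
A_k=\frac{\binom{4k}{2k}{\binom{2k}{k}}^2}{2^{8k}3^{2k}}.
\label{ram}
\end{equation}
Let $\chi=\bigl(\frac{-3}{\cdot}\bigr)$ be the odd character modulo $3$, and let $p>3$ be a prime. In line with the pattern described in \cite{Zu09}, the partial sums of \eqref{ram} up to $p-1$ and up to $(p-1)/2$ are congruent to $p\chi(p)$ modulo $p^3$. Sun (see \cite{Sun11} and \cite[Conjecture A14(ii)]{SunOpen}) also predicted the next $p$-adic digit: for $s\ge1$,
\begin{equation}
\frac1{p^s}\sum_{k=0}^{p^s-1}(8k+1)A_k
\equiv\chi(p^s)-\frac5{24}\,\chi(p^{s-1})\,p^2B_{p-2}\bigl(\tfrac13\bigr)\pmod{p^3},
\label{sun}
\end{equation}
where $B_m(y)$ is the Bernoulli polynomial.

Guo and Zudilin obtained the two congruences modulo $p^3$ from a $q$-analogue. To state it, write $[n]=(1-q^n)/(1-q)$, let $\Phi_n(q)$ be the $n$-th cyclotomic polynomial, and put $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and $(a;q)_{-k}=1/(aq^{-k};q)_k$ for $k\ge0$. Two rational functions are congruent modulo a polynomial if it divides the reduced numerator of their difference. Define
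\begin{gather*}
c_q(k)=\frac{(q;q^2)_k^2(q;q^2)_{2k}}{(q^2;q^2)_{2k}(q^6;q^6)_k^2}\,[8k+1]\,q^{2k^2},
\qquad
S_N(q)=\sum_{0\le k<N/2}c_q(k),
\\
\omega_n(q)=q^{-(n-1)/2}[n]\,\chi(n)\quad\text{for odd $n$}.
\end{gather*}
Thus, for odd $n$, the sum $S_n$ ends at $k=(n-1)/2$ and $S_{2n}$ ends at $k=n-1$. The main theorem of \cite{GZ19} asserts that, for $n$ coprime with $6$,
\begin{equation}
S_n(q)\equiv S_{2n}(q)\equiv\omega_n(q)\pmod{[n]\Phi_n(q)^2}.
\label{GZ}
\end{equation}

The closest later result is \cite[Theorem 1.1]{GZ21}: if $\ell=n^{r-1}$ or $\ell=2n^{r-1}$, then
\begin{equation}
S_{\ell n}(q)\equiv\omega_n(q)S_\ell(q^n)
\pmod{[n^r]\textstyle\prod_{j=1}^r\Phi_{n^j}(q)^2}.
\label{Dwork}
\end{equation}
This gives congruences modulo $p^{3r}$ as $q\to1$. Other cases of the underlying cubic transformation are treated in \cite[Section 7]{GS21}. The fourth power of $\Phi_n(q)$ has been reached for several other Ramanujan-type sums \cite{GW20,Guo20}, including some whose corrections reflect Euler numbers \cite{Guo22,LW26}. For \eqref{GZ} and \eqref{Dwork} we know of no result beyond the third power.

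Our first theorem supplies the next term of \eqref{GZ}. It involves the $q$-harmonic sum
$$
H(y)=\sum_{0<j<y}\frac{q^{3j}(1+q^{6j})}{[6j]^2}.
$$

\begin{theorem}
\label{th:four}
Let $n>1$ be coprime with $6$. Then, modulo $[n]\Phi_n(q)^3$,
\begin{align}
\sum_{k=0}^{n-1}c_q(k)
&\equiv\omega_n(q)\Bigl(1-\frac32[n]^2H\Bigl(\frac n6\Bigr)+\frac{5(n^2-1)}{48}(1-q^n)^2\Bigr),
\label{full}
\\
\sum_{k=0}^{(n-1)/2}c_q(k)
&\equiv\omega_n(q)\Bigl(1+[n]^2H\Bigl(\frac n3\Bigr)\Bigr).
\label{half}
\end{align}
Moreover, in both $S_n(q)-\omega_n(q)$ and $S_{2n}(q)-\omega_n(q)$ the factor $\Phi_n(q)$ has multiplicity exactly $3$, and each $\Phi_d(q)$ with $d\mid n$, $1<d<n$, has multiplicity exactly~$1$.
\end{theorem}

So there is no $n>1$ for which a factor of the modulus in \eqref{GZ} can be raised to a higher power. If corrections are allowed, however, the precision is unlimited, because \eqref{GZ} is the leading term of an identity.

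\begin{theorem}
\label{th:exact}
Let $n\ge1$ be coprime with $6$ and let $M>n/2$ be an integer. Put $\pi_m=1-q^{m-n}[n]^2/[m]^2$. Then
\begin{multline}
\sum_{k=0}^{M-1}c_q(k)
=\omega_n(q)\prod_{j=1}^{M-1}\pi_{6j}
\prod_{\substack{0<m<2M\\ m\ \mathrm{odd},\ m\ne n}}\pi_m^{-1}
\\
\times\sum_{|6j-n|<2M}
\frac{(1-q^{-n})(1+q^{6j-n})}{(1+q^{-n})(1-q^{6j-n})}\,
\frac{(q^{1-2M-n};q^2)_{3j}\,(q^{6M-n};q^6)_j}{(q^{1+2M-n};q^2)_{3j}\,(q^{6-6M-n};q^6)_j}\,q^{3j}.
\label{exact}
\end{multline}
\end{theorem}

The two truncations in \eqref{GZ} correspond to $M=n$ and $M=(n+1)/2$. In the second case, for example, the sum runs over $0\le j<n/3$ and the last fraction is
$$
\frac{(q^{-2n};q^2)_{3j}\,(q^{3+2n};q^6)_j}{(q^2;q^2)_{3j}\,(q^{3-4n};q^6)_j}.
$$
Expanding in powers of $q^n-1$ continues \eqref{half} modulo any power of $\Phi_n(q)$.

The principal result extends Theorem~\ref{th:four} to all lengths and all orders. Put
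$$
\beta_\ell=\begin{cases}
\ell^2(2\ell-1)A_{(\ell-1)/2}&\text{if $\ell$ is odd},\\
18\,\ell^3A_{\ell/2}&\text{if $\ell$ is even},
\end{cases}
$$
so that $\beta_1=1$ and $\beta_2=3/2$.

\begin{theorem}
\label{th:main}
Let $n>1$ be coprime with $6$. For every integer $\ell\ge1$,
\begin{equation}
S_{\ell n}(q)\equiv\omega_n(q)\bigl(S_\ell(q^n)+\beta_\ell\,[n]^2E(q,\ell)\bigr)\pmod{\Phi_n(q)^4},
\label{main}
\end{equation}
where
$$
E(q,\ell)=\begin{cases}
\phantom{-}H(n/3)+\frac1{36}(\ell-1)(n^2-1)(1-q)^2&\text{if $\ell$ is odd},\\[3pt]
-H(n/6)+\frac1{72}(2\ell+1)(n^2-1)(1-q)^2&\text{if $\ell$ is even},
\end{cases}
$$
and $E(q,\ell)\not\equiv0\pmod{\Phi_n(q)}$.

Furthermore, for each $r\ge1$ and each parity there is a polynomial $E_r(q,y)\in\mathbb Q[q,y]$, of degree at most $3r/2$ in $y$, such that \eqref{main} with $E_r$ in place of $E$ holds modulo $\Phi_n(q)^{r+3}$ for all $\ell\ge1$ of that parity.
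\end{theorem}

In particular, the first $\lfloor3r/2\rfloor+1$ lengths of a given parity determine all the others modulo $\Phi_n(q)^{r+3}$. Applying the theorem at all roots of unity of $p$-power order, we obtain the following result at $q=1$. Here $\varphi$ is Euler's function and $L(\,\cdot\,,\chi)$ is the Dirichlet $L$-function.

\begin{theorem}
\label{th:padic}
Let $p>3$ be a prime, let $\ell\ge1$, and let $P$ be the largest power of $p$ dividing $p\ell$. Then
$$
\frac{S_{p\ell}(1)-p\chi(p)S_\ell(1)}{p^3\beta_\ell}\equiv\kappa\,L(2-\varphi(P),\chi)\pmod{P\mathbb Z_p},
$$
where $\kappa=1/4$ for odd $\ell$ and $\kappa=-5/4$ for even $\ell$. In particular, \eqref{sun} is true.
\end{theorem}

For $\ell=2K$ this reads, modulo $(pK)^4A_K\mathbb Z_p$,
$$
\sum_{k=0}^{pK-1}(8k+1)A_k
\equiv p\chi(p)\sum_{k=0}^{K-1}(8k+1)A_k-180(pK)^3A_K\,L(2-\varphi(P),\chi).
$$
When $K=p^{r-1}$, the modulus $p^{3r}$ of \cite{GZ21} is thus raised to $p^{4r}$. The appearance of an $L$-value agrees with Guillera's heuristics \cite{GuH}.

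We use the extra parameter $a$ of creative microscoping \cite{GZ19} and, following \cite{GZ21}, compare two sums at the points $a=q^{mn}$. The additional step is to use \emph{all} odd powers of $q$ at which the sum terminates. They determine the truncated sum as a function of $a$, and lead to a difference equation in $a$ which can be solved order by order at a root of unity. For $q$-binomial coefficients, higher-order expansions at roots of unity were used in \cite{Zu19}.

Section~\ref{s2} contains the interpolation and the proof of Theorem~\ref{th:exact}. Theorems~\ref{th:main} and~\ref{th:four} are proved in Section~\ref{s3}. In Section~\ref{s4} we prove Theorem~\ref{th:padic} and find what replaces \eqref{GZ} when $3\mid n$. Section~\ref{s5} lists what remains open.

\section{Interpolation in the parameter}
\label{s2}

Write $q=z^2$ and $a=u^2$, and put
$$
\br m=z^m-z^{-m},\qquad\{m\}=z^m+z^{-m}.
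$$
We think of the independent variable $u$ as $z^x$. Thus $\br{x+m}=uz^m-u^{-1}z^{-m}$, $\{x+m\}=uz^m+u^{-1}z^{-m}$ and $\br{nx}=u^n-u^{-n}$. The substitution $q\mapsto q^n$ means $z\mapsto z^n$ with $u$ fixed. With $X=\br x^2=a+1/a-2$ we have
$$
X-\br m^2=\br{x+m}\br{x-m}=-q^{-m}(1-aq^m)(1-q^m/a).
$$
Also $\omega_m(q)=\chi(m)\br m/\br1$, whence $\omega_{mn}(q)=\omega_n(q)\omega_m(q^n)$.

Consider the parametric sum
$$
T_N(X;q)=\sum_{0\le k<N/2}
\frac{(aq;q^2)_k(q/a;q^2)_k(q;q^2)_{2k}}{(q^2;q^2)_{2k}(aq^6;q^6)_k(q^6/a;q^6)_k}\,[8k+1]\,q^{2k^2},
$$
so that $S_N(q)=T_N(0;q)$. In the new notation all powers of $q$ cancel:
\begin{equation}
T_N(X;q)=\sum_{0\le k<N/2}\frac{\br{8k+1}}{\br1}\,b_k\prod_{i=1}^k\frac{X-\br{2i-1}^2}{X-\br{6i}^2},
\qquad
b_k=\prod_{i=1}^{2k}\frac{\br{2i-1}}{\br{2i}}.
\label{T}
\end{equation}
We need only one summation formula. It is a terminating case of the Gasper--Rahman cubic sum.

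\begin{lemma}[{\cite[Lemma 3.1]{GZ19}}]
\label{lem:nodes}
If $m$ is odd and $0<m\le N$, then $T_N(\br m^2;q)=\omega_m(q)$.
\end{lemma}

The cited lemma is the case $N=m$; the terms with $k>(m-1)/2$ vanish.

From now on $M=\lceil N/2\rceil$. The product $T_N(X;q)\prod_{j=1}^{M-1}(1-X/\br{6j}^2)$ is a polynomial in $X$ of degree less than $M$, and Lemma~\ref{lem:nodes} gives $M$ of its values. Lagrange's formula at $X=0$ therefore yields
\begin{equation}
S_N(q)=\sum_m\omega_m(q)\lambda(m),
\qquad
\lambda(m)=\prod_{j=1}^{M-1}\Bigl(1-\frac{\br m^2}{\br{6j}^2}\Bigr)
\prod_{m'\ne m}\Bigl(1-\frac{\br m^2}{\br{m'}^2}\Bigr)^{-1},
\label{lagrange}
\end{equation}
where $m$ and $m'$ run over $1,3,\dots,2M-1$.

\begin{proof}[Proof of Theorem~\textup{\ref{th:exact}}]
Extend the summand of \eqref{lagrange} to an even function of $m$. Factoring the differences of squares, we get
\begin{equation}
\omega_m(q)\lambda(m)=C\,\chi(m)\,\frac{\{m\}}{\br m}\cdot
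\frac{\prod_{|j|<M}\br{m+6j}}{\prod_{m'\ne m}\br{m-m'}},
\label{term}
\end{equation}
where $C$ does not depend on $m$, and $m'$ now runs over the odd integers with $|m'|<2M$. The terms with $3\mid m$ vanish. For every other $m$, exactly one of $\pm m$ is congruent to $n$ modulo $6$. Hence we may sum over $m=n-6j$ with $|m|<2M$, and then $\chi(m)=\chi(n)$.

The term $j=0$ is the factor in front of the sum in \eqref{exact}. We have $\{m\}/\br m=(1+q^{-m})/(1-q^{-m})$. Replacing $m$ by $m-6$ multiplies the last fraction in \eqref{term} by
$$
\frac{\br{6M-m}}{\br{6-6M-m}}\prod_{i=0}^2\frac{\br{1-2M-m+2i}}{\br{1+2M-m+2i}}
=q^3\,\frac{(1-q^{6M-m})\,(q^{1-2M-m};q^2)_3}{(1-q^{6-6M-m})\,(q^{1+2M-m};q^2)_3}.
$$
This gives \eqref{exact}.
\end{proof}

Put $\delta=1$ for odd $N$ and $\delta=-2$ for even $N$, and let
$$
\theta_N(q)=\frac{\br1\br3\dotsb\br{2N-1}}{\br2\br4\dotsb\br{2N-2}}.
$$
Since $\br3\br{8k+1}=\br{4k+1}\br{4k+3}-\br{4k-2}\br{4k}$, the sum \eqref{T} telescopes at $X=\infty$:
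\begin{equation}
T_N(\infty;q)=\frac{\br{4M-2}\br{4M}\,b_M}{\br1\br3}=\frac{\theta_N(q)\br{2N+\delta}}{\br1\br3}.
\label{infty}
\end{equation}

\begin{lemma}
\label{lem:diff}
The function $Y(x)=\br1T_N(X;q)/(\theta_N(q)\br x)$ satisfies
\begin{equation}
Y(x+3)-Y(x-3)=g(x):=-\frac{\br{2N+\delta}\{x\}}{X-\br{2M-2}^2}\prod_{i=0}^{M-1}\frac{X-\br{2i}^2}{X-\br{6i+3}^2}.
\label{diff}
\end{equation}
\end{lemma}

\begin{proof}
The function $Y$ is a Laurent polynomial in $u$ divided by $\prod_{|j|<M}\br{x+6j}$. It changes sign under $u\mapsto-u$ and under $u\mapsto1/u$. Hence
$$
\bigl(Y(x+3)-Y(x-3)\bigr)\prod_{i=0}^{M-1}(X-\br{6i+3}^2)
$$
is an odd Laurent polynomial in $u$, invariant under $u\mapsto1/u$. It therefore equals $\{x\}Q(X)$ for a polynomial $Q$.

By \eqref{infty}, the left-hand side of \eqref{diff} is asymptotic to $-\br{2N+\delta}/u$ as $u\to\infty$. So $Q$ has degree $M-1$ and leading coefficient $-\br{2N+\delta}$. By Lemma~\ref{lem:nodes}, $Y(m)=\chi(m)/\theta_N(q)$ for odd $m$ with $|m|<2M$. As $\chi(2i+3)=\chi(2i-3)$, the polynomial $Q$ vanishes at $\br{2i}^2$ for $0\le i\le M-2$. These facts determine~$Q$.
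\end{proof}

Equation \eqref{diff} is a summed $q$-WZ relation; compare the WZ proof of \eqref{ram} in \cite{Gu06}. To solve it, expand $Y=\sum_iY_{(i)}u^{-i}$ and $g=\sum_ig_{(i)}u^{-i}$ at $u=\infty$, with $i$ running over the positive odd integers. Then
\begin{equation}
Y_{(i)}=-g_{(i)}/\br{3i}.
\label{solve}
\end{equation}
With the same range of $i$,
\begin{equation}
\frac1{\br{x+m}}=\sum_iz^{-mi}u^{-i},
\qquad
\frac{\{x+m\}}{\br{x+m}^2}=\sum_ii\,z^{-mi}u^{-i}.
\label{geom}
\end{equation}

\section{Expansions at roots of unity}
\label{s3}

Let $\xi$ be a primitive root of unity of odd order $n$. By a \emph{half-system} we mean a set of representatives of the non-zero classes modulo $n$ up to sign. At $z=\xi$ we have $n/\br{nx}=\sum_{m\bmod n}1/\br{x+m}$ by \eqref{geom}. Consequently, with $m$ running over a half-system,
\begin{equation}
\frac{n\br x}{\br{nx}}
=\prod_m\Bigl(1-\frac X{\br m^2}\Bigr)^{-1}
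=1+\sum_m\frac{X\{m\}}{X-\br m^2}
=1-\frac{n^2-1}{24}X+O(X^2).
\label{cyc}
\end{equation}
The last expression is the Taylor expansion of $n\sinh v/\sinh nv$ in $X=4\sinh^2v$. In particular,
\begin{equation}
\sum_m\frac{\{m\}}{\br m^2}=\frac{n^2-1}{24}.
\label{complete}
\end{equation}
Counting the odd and even multiples of $n$ up to $4k$ shows that $b_k$ has order $\lfloor4k/n\rfloor\bmod2$ at $z=\xi$. In particular, it is regular there.

For the rest of this section $n>1$ is coprime with $6$, $N=\ell n$ and $z=\xi e^t$. Introduce
$$
W_\ell(X;q)=\frac{\prod_{0<m\le\ell,\ m\text{ odd}}(X-\br m^2)}{\prod_{0<j<\ell/2}(X-\br{6j}^2)},
\qquad
\Omega_\ell(q)=-\theta_\ell(q)W_\ell(0;q).
$$
From $A_k=\frac{(4k-1)!!}{(4k)!!}\cdot\frac{(2k-1)!!^2}{36^kk!^2}$ we find that $\Omega_\ell(q)/\br1^3\to\beta_\ell$ as $z\to1$. Moreover,
\begin{equation}
\frac{\theta_{\ell n}(q)}{\theta_\ell(q^n)}\to1
\quad\text{and}\quad
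\frac{\Omega_{\ell n}(q)}{\Omega_\ell(q^n)}\to1
\qquad\text{as}\;z\to\xi.
\label{ratio}
\end{equation}
Indeed, division removes exactly the brackets whose arguments are multiples of $n$. In $\theta_{\ell n}$ the remaining arguments cover each non-zero class $\ell$ times, in both numerator and denominator. In $W_{\ell n}$ they form $\ell$ half-systems in each.

Our main object is
\begin{equation}
F(X)=\frac{\br1\bigl(T_{\ell n}(X;q)-\omega_n(q)T_\ell(X;q^n)\bigr)}{\theta_\ell(q^n)\,W_\ell(X;q^n)}.
\label{F}
\end{equation}
At $X=0$ this gives
\begin{equation}
S_{\ell n}(q)-\omega_n(q)S_\ell(q^n)=-\frac{\Omega_\ell(q^n)}{\br1}\,F(0).
\label{F0}
\end{equation}
Let $Y,g$ be the functions of Lemma~\ref{lem:diff} for $(N,q)$, and $Y^*,g^*$ those for $(\ell,q^n)$. Then
\begin{equation}
F=\frac{\br x}{W_\ell(X;q^n)}\Bigl(\frac{\theta_{\ell n}(q)}{\theta_\ell(q^n)}\,Y-\chi(n)\,Y^*\Bigr).
\label{FY}
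\end{equation}
The first lemma allows us to expand $F$ in $t$ for generic $X$, and only then to set $X=0$.

\begin{lemma}
\label{lem:reg}
The function $tF$ is holomorphic near $(X,t)=(0,0)$.
\end{lemma}

\begin{proof}
Multiply the numerator of \eqref{F} by $\prod_{0<j<N/2}(X-\br{6j}^2)$. The result is a polynomial in $X$ with coefficients regular at $z=\xi$. By Lemma~\ref{lem:nodes} it vanishes at $X=\br{mn}^2$ for odd $m\le\ell$. Dividing by the monic polynomial with these zeros leaves the coefficients regular. Thus $\theta_\ell(q^n)F$ is a polynomial with regular coefficients divided by $\prod_{0<j<N/2,\ n\nmid j}(X-\br{6j}^2)$. This product is non-zero at $(X,t)=(0,0)$, and $\theta_\ell(q^n)$ has a simple zero at $t=0$.
\end{proof}

Fix the parity of $\ell$. Call a family of series in $\mathbb C(u)[[t]]$, indexed by $\ell$, \emph{tame} if for every $r$ its coefficient of $t^r$ is a polynomial in $\ell$ of degree at most $3r/2$. Tame families form a ring. This ring contains the inverse of each member with non-zero constant term, and the exponential of each member with zero constant term.

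\begin{lemma}
\label{lem:tame}
The families $tF$ and $\Omega_\ell(q^n)/(\beta_\ell\br n^3)$ are tame.
\end{lemma}

\begin{proof}
Let $w(y)$ be $y-1/y$ or $X-(y-1/y)^2$. Let $m$ run over an initial segment of a fixed progression of difference $2$ or $6$, with the multiples of $n$ omitted for the first choice of $w$. Suppose that the segment gains a fixed number of full periods modulo $n$ when $\ell$ increases by~$2$. Then
$$
\log\prod_m\frac{w(z^m)}{w(\xi^m)}=\sum_{r\ge1}\frac{t^r}{r!}\sum_mm^rw_r(\xi^m),
\qquad
w_r=\Bigl(y\frac{d}{dy}\Bigr)^r\log w.
$$
The inner sum is a polynomial in $\ell$ of degree at most $r+1$, and $r+1\le3r/2$ for $r\ge2$. For $r=1$ its degree is at most $1$, because $w_1(1/y)=-w_1(y)$, so that $w_1(\xi^m)$ sums to zero over a period. Hence the product is tame.

The product over $i$ in \eqref{diff} equals $1$ at $t=0$. Indeed, full periods cancel, and if $\ell$ is odd, the remaining $(n+1)/2$ arguments in both numerator and denominator consist of the zero class and a half-system. It follows that $g$ is tame, with constant term
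\begin{equation}
g_0=-\frac{\br\delta\{x\}}{X-\br\delta^2}=\frac1{\br{x+\delta}}-\frac1{\br{x-\delta}}
\qquad(z=\xi).
\label{g0}
\end{equation}
By \eqref{ratio}, $\theta_{\ell n}(q)/\theta_\ell(q^n)$ is tame too. The same argument with $1$ for $\xi$ and $nt$ for $t$ shows that $g^*$ and $W_\ell(X;q^n)$ are tame; the latter has constant term $X$.

In \eqref{solve} the series $t/\br{3i}$ lies in $\mathbb C[[t]]$ and does not depend on $\ell$. So $tY_{(i)}$ is tame for every $i$. Being a polynomial of bounded degree means that a fixed finite difference in $\ell$ vanishes, and this can be tested on the expansion at $u=\infty$. Therefore $tY$ is tame, and likewise $tY^*$. By \eqref{FY}, so is $tF$.

Finally, $\Omega_\ell(q^n)/(\beta_\ell\br n^3)$ is obtained from $\Omega_\ell(q)/\br1^3$ by replacing each $\br m$ with $\sinh(mnt)/(mnt)$. Its logarithm contains only powers $t^r$ with $r\ge2$, whose coefficients are polynomials in $\ell$ of degree at most $r+1$.
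\end{proof}

To describe the leading term, put $(\eps,\rho)=(1,3)$ for odd $\ell$ and $(\eps,\rho)=(-1,6)$ for even $\ell$. Let
$$
f(j)=\frac{\{6j\}}{\br{6j}^2}=\frac{q^{3j}(1+q^{6j})}{(1-q^{6j})^2}
$$
and, with $z=\xi$,
\begin{equation}
\Lambda(n,\ell;\xi)=\eps\sum_{0<j<n/\rho}f(j)+\Bigl(\frac\ell3-\frac\eps\rho\Bigr)\frac{n^2-1}{12}.
\label{Lambda}
\end{equation}
This is the value of $E(q,\ell)/(1-q)^2$ at $q=\xi^2$.

\begin{lemma}
\label{lem:lead}
We have $F(0)=-\chi(n)\Lambda(n,\ell;\xi)+O(t)$.
\end{lemma}

\begin{proof}
We compute $Y_{(i)}$ at $t=0$ from \eqref{solve}. Let $J=\lfloor n/\rho\rfloor$. Checking the cases $n\equiv\pm1\pmod6$ gives $6J+3\equiv\eps\chi(n)\delta\pmod n$. Hence, if $n\nmid i$, then \eqref{geom} and \eqref{g0} give
$$
Y_{(i)}\big|_{t=0}=\frac{\br{\delta i}}{\br{3i}}=\eps\chi(n)\sum_{|j|\le J}\xi^{-6ji}.
$$

If $n\mid i$, then $g_0$ contributes nothing and we need the coefficient $g_1$ of $t$ in $g$. It equals $g_0\cdot(\partial_t\log g)|_{t=0}$. So it is odd in $u$, vanishes at $0$ and $\infty$, and has at most double poles, all on $u^{2n}=1$. Thus, with $z=\xi$,
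$$
g_1=\sum_{m\bmod n}\Bigl(\frac{\alpha_m}{\br{x+m}}+\frac{\alpha'_m\{x+m\}}{\br{x+m}^2}\Bigr).
$$
Invariance under $u\mapsto1/u$ forces $\alpha_{-m}=-\alpha_m$. By \eqref{geom}, $g_{(i)}=it\sum_m\alpha'_m+O(t^2)$, while $\br{3i}=6it+O(t^2)$. So $Y_{(i)}$ is regular at $t=0$, and its value there is the same for all odd multiples $i$ of $n$.

Together the two cases show that, for some constant $\gamma$,
$$
Y\big|_{t=0}=\eps\chi(n)\sum_{|j|\le J}\frac1{\br{x+6j}}+\frac{\gamma n}{\br{nx}}.
$$
For generic $X$, \eqref{T} gives $T_\ell(X;1)=T_\ell(\infty;1)$. Hence $\br xY^*\to(2\ell+\delta)/3$ by \eqref{infty}. Now \eqref{FY} shows that $F=F_0+O(t)$, where
\begin{equation}
XF_0(X)=\eps\chi(n)\Bigl(1+\sum_{j=1}^J\frac{X\{6j\}}{X-\br{6j}^2}\Bigr)
+\gamma\,\frac{n\br x}{\br{nx}}-\chi(n)\,\frac{2\ell+\delta}3.
\label{XF}
\end{equation}
By Lemma~\ref{lem:reg} this vanishes at $X=0$, so
$$
\gamma=\chi(n)\Bigl(\frac{2\ell+\delta}3-\eps\Bigr)=2\chi(n)\Bigl(\frac\ell3-\frac\eps\rho\Bigr).
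$$
The coefficient of $X$ in \eqref{XF}, found from \eqref{cyc}, is the required value $F_0(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:main}}]
By \eqref{F0},
$$
\mathcal E_\ell:=\frac{S_{\ell n}(q)-\omega_n(q)S_\ell(q^n)}{\omega_n(q)\beta_\ell[n]^2}
=-\chi(n)\,q^{-n}(1-q)^2\,\frac{\Omega_\ell(q^n)}{\beta_\ell\br n^3}\,F(0).
$$
By Lemma~\ref{lem:lead}, this element of $\mathbb Q(q)$ is regular at $q=\xi^2$ and agrees there with $E(q,\ell)$. Since $\omega_n(q)[n]^2$ has a triple zero at that point, \eqref{main} follows.

By Lemmas~\ref{lem:reg} and~\ref{lem:tame} the family $t\mathcal E_\ell$ is tame. Hence the finite difference of $\mathcal E_\ell$ in $\ell$, of step $2$ and order $\lfloor3r/2\rfloor+1$, is $O(t^r)$. It is therefore divisible by $\Phi_n(q)^r$. Newton's interpolation formula in $\mathbb Q[q]/(\Phi_n(q)^r)$ now produces $E_r$.

It remains to show that $\Lambda=\Lambda(n,\ell;\xi)\ne0$ for one primitive root $\xi$. Choose it with $\xi^6=e^{2\pi\mathrm i/n}$. Then $f(j)=-\frac12\psi(2\pi j/n)$, where $\psi(y)=\cos y/\sin^2y$. On $(0,\pi)$ the function $\psi$ is strictly decreasing and $\psi(\pi-y)=-\psi(y)$. Also $\psi(y)<y^{-2}$, because $\sin y\tan y>4\tan^2(y/2)>y^2$ for $0<y<\pi/2$.

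If $\ell$ is even, every term in \eqref{Lambda} is positive. If $\ell\ge3$ is odd, then
$$
\Lambda>-\frac{n^2}{8\pi^2}\sum_{j\ge1}\frac1{j^2}+\frac{n^2-1}{18}=-\frac{n^2}{48}+\frac{n^2-1}{18}>0.
$$
If $\ell=1$, then $\Lambda=\sum_{0<j<n/3}f(j)$, and the terms with $j<n/4$ are negative. Pair each $j\in(n/4,n/3)$ with $j'=(n-1)/2-j\in(0,n/4)$. Since $2\pi j'/n<\pi-2\pi j/n$, we have $f(j)+f(j')<0$. Hence $\Lambda<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:four}}]
The cases $\ell=2$ and $\ell=1$ of Theorem~\ref{th:main} give \eqref{full} and \eqref{half} modulo $\Phi_n(q)^4$, as well as the multiplicity of $\Phi_n(q)$.

Let $n=de$ with $1<d<n$. Theorem~\ref{th:main} for $d$ gives, for $h=1,2$,
$$
S_{hn}(q)-\omega_n(q)\equiv\omega_d(q)\bigl(S_{he}(q^d)-\omega_e(q^d)\bigr)\pmod{\Phi_d(q)^3}.
$$
The last factor is non-zero at $q^d=1$, because $1\le S_{he}(1)<2\sqrt3/\pi$ while $|\omega_e(1)|=e\ge5$. So $\Phi_d(q)$ has multiplicity exactly $1$. Finally, $[n]^2H(y)$ has no pole at the zeros of $\Phi_d(q)$. Hence both sides of \eqref{full} and \eqref{half} are divisible by $\Phi_d(q)$.
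\end{proof}

\section{Further congruences}
\label{s4}

\subsection{The limit $q\to1$}
Let $p>3$ be a prime, and keep the notation $\eps,\rho$. For a power $e>1$ of $p$ and a function $w$ on the integers coprime with $p$, put
$$
\sigma_e(w)=\chi(e)\biggl(\sum_{\substack{0<j<e/\rho\\p\nmid j}}w(j)-\frac1\rho\sum_{\substack{0<j<e\\p\nmid j}}w(j)\biggr).
$$

\begin{lemma}
\label{lem:dist}
Let $w$ be even and $e$-periodic, with values in a $\mathbb Z[1/6]$-module. Then $\sigma_{e'}(w)=\sigma_e(w)$ for every power $e'\ge e$ of $p$.
\end{lemma}

\begin{proof}
Write $e'/e=\rho h+\eta$ with $\eta=\chi(e'/e)=\pm1$. If the two sums in $\sigma_e(w)$ are $\Sigma_1$ and $\Sigma_2$, then those in $\sigma_{e'}(w)$ are $h\Sigma_2+\eta\Sigma_1$ and $(\rho h+\eta)\Sigma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:padic}}]
Let $N=p\ell$, $P=p^r$ and
$$
R(z)=\frac{\br1^3\bigl(S_N(q)-\omega_p(q)S_\ell(q^p)\bigr)}{\Omega_\ell(q^p)}.
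$$
The quotient in the theorem is $R(1)$. We first examine $R$ at a primitive root of unity $\xi$ of order $e=p^s$, $s\ge1$.

Suppose that $e\nmid N$. Write $\nu(y)=\lfloor y\rfloor\bmod4$. Counting multiples of $e$, we see that the order of $c_q(k)$ at $\xi$ is at least
$$
(\lfloor4k/e\rfloor\bmod2)+2(\lfloor2k/e\rfloor\bmod2)=\nu(4k/e).
$$
The same count shows that $\Omega_\ell(q^p)$ has order exactly $\nu_0=\nu(2N/e)$. Let $\ell'$ be the integer nearest to $N/e$, and set $S_0=0$. Every term by which $S_N$ and $S_{\ell'e}$ differ has $\lfloor4k/e\rfloor=\lfloor2N/e\rfloor$. Since $\nu_0\le3$, Theorem~\ref{th:main} gives
$$
S_N(q)\equiv S_{\ell'e}(q)\equiv\omega_e(q)S_{\ell'}(q^e)\pmod{\Phi_e(q)^{\nu_0}}.
$$
The same argument for $(\ell,e/p,q^p)$ shows that $\omega_p(q)S_\ell(q^p)$ has this residue too. So $R$ is regular at $\xi$.

Suppose now that $e\mid N$, and put $\ell'=N/e$. Then $S_N(q)-\omega_p(q)S_\ell(q^p)$ equals
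$$
\bigl(S_N(q)-\omega_e(q)S_{\ell'}(q^e)\bigr)-\omega_p(q)\bigl(S_\ell(q^p)-\omega_{e/p}(q^p)S_{\ell'}(q^e)\bigr).
$$
Apply \eqref{F0}, Lemma~\ref{lem:lead} and \eqref{ratio}, with $\Lambda(1,\ell';1)=0$ when $e=p$, and then use \eqref{complete}. This gives
$$
R(\xi)=\br1^2\chi(e)\bigl(\Lambda(e,\ell';\xi)-\Lambda(e/p,\ell';\xi^p)\bigr)
=\br1^2\bigl(\eps\,\sigma_e(f)+v_s\bigr),
$$
where $v_s=\chi(p^s)Np^{s-2}(p^2-1)/36$. By Lemma~\ref{lem:dist}, $\sigma_e(f)=\sigma_P(f)$ at $z=\xi$. With $v_{r+1}=0$, the polynomial
$$
V(z)=\sum_{i=1}^r(v_i-v_{i+1})\,\frac{p^i}P\cdot\frac{z^P-1}{z^{p^i}-1}
$$
has $p$-integral coefficients, and $V(\xi)=v_s$. Therefore
$$
G(z)=R(z)-\br1^2\bigl(\eps\,\sigma_P(f)+V(z)\bigr)
$$
vanishes at every $P$-th root of unity other than $1$.

In lowest terms, $R$ is an integer polynomial divided by a power of $z$ and by cyclotomic polynomials $\Phi_m(z)$. We have shown that none of these $m$ is $1$ or a power of $p$, so $p\nmid\Phi_m(1)$. For $p\nmid j$, the denominator $(\br{6j}/\br1)^2$ of $\br1^2f(j)$ is also coprime with $p$ at $z=1$. Hence $G=G_1/G_2$ with $G_1,G_2\in\mathbb Z[z]$ and $p\nmid G_2(1)$. The monic polynomial $(z^P-1)/(z-1)$ divides $G_1$, so $G(1)\in P\mathbb Z_p$. In other words,
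\begin{equation}
R(1)\equiv\frac\eps{18}\,\sigma_P(j^{-2})\pmod P.
\label{R1}
\end{equation}

Let $k=\varphi(P)-2$; it is even and $k\ge r$. Modulo $P$, the power $j^k$ is $j^{-2}$ if $p\nmid j$, and $0$ otherwise. By Lemma~\ref{lem:dist} we may replace $\sigma_P$ in \eqref{R1} by $\sigma_{e'}$ for any large power $e'\equiv1\pmod6$ of $p$. Summing the $k$-th powers and letting $e'\to0$ in $\mathbb Z_p$, we obtain
$$
\sigma_P(j^{-2})\equiv\frac{B_{k+1}(1-1/\rho)}{k+1}=-\frac{B_{k+1}(1/\rho)}{k+1}\pmod P.
$$
The duplication formula gives $B_{k+1}(\frac16)=(1+2^{-k})B_{k+1}(\frac13)$, and we have $L(-k,\chi)=-2\cdot3^kB_{k+1}(\frac13)/(k+1)$. Since $2^{-k}\equiv4$ and $3^{-k}\equiv9\pmod P$, the congruence of the theorem follows, and $L(-k,\chi)\in\mathbb Z_p$.

For $P=p$ we have $L(3-p,\chi)\equiv\frac19B_{p-2}(\frac13)\pmod p$. So $\ell=2$ gives \eqref{sun} for $s=1$. For $s\ge2$, take $\ell=2p^{s-1}$. As $\beta_\ell\in\ell^2\mathbb Z_p$, we get $S_{p\ell}(1)\equiv p\chi(p)S_\ell(1)\pmod{p^{s+3}}$, and \eqref{sun} follows by induction.
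\end{proof}

The same induction with $\ell=p^{s-1}$ gives the companion of \eqref{sun}:
$$
\frac1{p^s}\sum_{k=0}^{(p^s-1)/2}(8k+1)A_k
\equiv\chi(p^s)+\frac1{36}\,\chi(p^{s-1})\,p^2B_{p-2}\bigl(\tfrac13\bigr)\pmod{p^3}.
$$

\subsection{Multiples of three}
The congruences \eqref{GZ} make sense for every odd $n$, with $\omega_n(q)=0$ when $3\mid n$. Both fail for every such $n$, and we can say how.

\begin{theorem}
\label{th:three}
Let $n=3e$ with $e\ge1$ odd. Then
$$
\sum_{k=0}^{(n-1)/2}c_q(k)\equiv\frac{q^{-(e-1)/2}[e]}{4e}\pmod{\Phi_n(q)},
$$
while $\sum_{k=0}^{n-1}c_q(k)$ has a pole of order exactly $2$ at the zeros of $\Phi_n(q)$.
\end{theorem}

\begin{proof}
In \eqref{lagrange} with $N=n$, let $z$ tend to a primitive $n$-th root of unity. Only the terms with $3\nmid m$ are present. In $\lambda(m)$ the factors with $j=e$ and $m'=n$ together tend to $\lim\br n^2/\br{2n}^2=1/4$. The other $j$ form three half-systems modulo $e$, and by \eqref{cyc} they contribute $(\br{em}/(e\br m))^3$. The other $m'$ contribute
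$$
\lim_{x\to m}\frac{n\br x}{\br{nx}}\Bigl(1-\frac X{\br m^2}\Bigr)=-\{m\}.
$$
Now $\br{em}=\chi(m)\br e$ and $\br e^2=-3$. Using \eqref{complete} for $n$ and for $e$, we find that $S_n$ tends to
$$
\frac{3\br e}{4e^3\br1}\sum_{\substack{0<m<n\\\gcd(m,6)=1}}\frac{\{m\}}{\br m^2}
=\frac{3\br e}{4e^3\br1}\cdot\frac{n^2-e^2}{24}=\frac{\br e}{4e\br1}.
$$

For $k<n$, the order of $c_q(k)/[8k+1]$ at a zero of $\Phi_n(q)$ is
$$
(\lfloor4k/n\rfloor\bmod2)+2\lfloor2k/n\rfloor-2\lfloor3k/n\rfloor.
$$
This equals $-2$ in the non-empty range $2n/3\le k<3n/4$, and is at least $-1$ elsewhere. Take $z=e^{\mathrm iy}$ with real $y\to\pi/n$. In that range $5n<8k+1<6n$, so $\br{8k+1}/\br1$ has a negative limit. Also $2n<4k<3n$, so all the $b_k$ have the same sign. The remaining factor in \eqref{T} at $X=0$ is the square of a real number. Hence the double poles do not cancel.
\end{proof}

\section{Concluding remarks and open problems}
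\label{s5}

The proof also gives the next term of the parametric congruence \cite[Theorem 1.4]{GZ19}. For instance, \eqref{F} and \eqref{XF} with $\ell=1$ show that, modulo $\Phi_n(q)^2(1-aq^n)(a-q^n)$,
$$
T_n(X;q)\equiv\omega_n(q)\biggl(1+(1-aq^n)(a-q^n)\sum_{0<j<n/3}\frac{q^{3j}(1+q^{6j})}{(1-aq^{6j})(a-q^{6j})}\biggr).
$$

Two questions are left open. First, the polynomials $E_r$ can be computed for any given $n$ and $r$, but we have a closed form valid for all $n$ only when $r=1$. Is there one for $r\ge2$, in terms of multiple $q$-harmonic sums? Second, Theorem~\ref{th:four} gives the multiplicity of $\Phi_d(q)$ in $S_n(q)-\omega_n(q)$ and $S_{2n}(q)-\omega_n(q)$ for all divisors $d>1$ of $n$. We have not ruled out accidental factors $\Phi_d(q)$ with $d\nmid n$.

\end{document}
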